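\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathscr O}
\newcommand{\N}{\mathscr N}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ga}{\gamma}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the escape of mass in continued fraction expansions\\
of quadratic irrationals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

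\begin{document}
\maketitle

\begin{abstract}
Let $\FF_q$ be a finite field of characteristic $p$, let $f\in\FF_q((Y^{-1}))$ be quadratic over $\FF_q(Y)$ and let $P\in\FF_q[Y]$ be nonconstant. Paulin and Shapira proved that, as $n\ra+\infty$, a positive proportion of the sum of the degrees on the period of the continued fraction expansion of $P^nf$ escapes to infinity. Soffer Aranov and Robertson conjectured that this proportion tends to $1$ along a subsequence, and even along a set of density one. We disprove both conjectures for every $q$ and every $P$, with an explicit $f$ for which the proportion never exceeds $1-\frac{2}{p(2p+1)}$. For all $f$ and $P$, we prove that the proportion converges along $n=\lfloor p^kx\rfloor$ for every $x>0$. When $q=p$, $\deg P=1$ and $f$ lies in a field of genus $0$, we determine exactly when the density one statement holds. We use a function on a half-plane which is self-similar under the Frobenius map and gives the degrees for all the $P^nf$ up to a bounded error.
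\end{abstract}

\section{Introduction}

This paper continues the study, begun by Kemarsky, Paulin and Shapira \cite{KemPauSha17,PauSha20}, of the continued fraction expansions of $P^nf$, where $f$ is a quadratic irrational Laurent series over a finite field and $P$ is a polynomial. Over the real numbers, Aka and Shapira \cite{AkaSha18} proved that the periods of such a sequence equidistribute. In positive characteristic, part of their mass escapes to infinity, and it has been conjectured, in several forms, that all of it does. We will show that even the weakest form is false over every finite field (Theorem \ref{theo:counter}), and we will prove instead a limit law valid for all $f$ and $P$ (Theorem \ref{theo:law}).

We now fix the notation needed for precise statements. Let $\FF_q$ be a finite field of characteristic $p$, where $p=2$ is allowed. Let $R=\FF_q[Y]$, $K=\FF_q(Y)$ and $\wh K=\FF_q((Y^{-1}))$, and extend the degree from $R$ to $\wh K$. Let $QI$ be the set of elements of $\wh K$ of degree $2$ over $K$. The continued fraction expansion $[a_0;a_1,a_2,\dots]$ of $f\in QI$ is eventually periodic (see \cite{Schmidt00} for background). Let $\ell_f$ be the length of its period and $d_{f,1},\dots,d_{f,\ell_f}$ the degrees of the coefficients in this period. For $N\geq 0$, let
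$$
E_N(f)=\frac{\sum_{i=1}^{\ell_f}\max\{d_{f,i}-N,\,0\}}{\sum_{i=1}^{\ell_f}d_{f,i}}\;.
$$
This is the proportion of time that the closed geodesic associated with $f$ spends above height $N$ in the quotient of the Bruhat-Tits tree of $(\PGL_2,\wh K)$ by $\PGL_2(R)$, see \cite[\S 3]{PauSha20}. Let $P\in R$ be nonconstant. Following \cite{SofRob25}, we say that $(f,P)$ has
\begin{itemize}
\item {\it full escape of mass} if $\lim_{n}E_N(P^nf)=1$ for every $N$,
\item {\it full generic escape of mass} if $\{n\in\NN:E_N(P^nf)>c\}$ has density $1$ for every $N$ and every $c<1$,
\item {\it full maximal escape of mass} if $\limsup_{n}E_N(P^nf)=1$ for every $N$.
\end{itemize}
Each of these properties implies the next one.

De Mathan and Teuli\'e \cite{deMTeu04} proved that the degrees $d_{P^nf,i}$ are unbounded. For $p$ odd and $P$ irreducible, the main theorem of Paulin and Shapira \cite[Theo.~1]{PauSha20} gives $\liminf_nE_N(P^nf)\geq c_{f,P}>0$ for every $N$. It also gives full maximal escape of mass when $P$ is the discriminant of an element of $\GL_2(R)$ fixing $f$. In both statements, one coefficient of the period is enough. Full escape of mass was conjectured in \cite[Conj.~6]{KemPauSha17}. This was disproved by Nesharim, Shapira and Soffer Aranov \cite{NesShaSof25} for $q=2$, and by Soffer Aranov and Robertson \cite{SofRob25} for $p$ odd: for large $N$, the lower limit is $\frac23$ for the Thue-Morse series and $\frac2p$ for the $p$-Cantor series. These two series do have full generic escape of mass for $P=Y$. Soffer Aranov and Robertson then conjectured that full maximal escape of mass \cite[\S 1.3.2]{SofRob25} and full generic escape of mass \cite[\S 1.3.3]{SofRob25} hold for every $f\in QI$ and every irreducible $P$. Our main result disproves both conjectures, for every $q$ and every $P$.

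\begin{theo}\label{theo:counter}
Let $P\in R$ be nonconstant. Let $B=1+P$ and $A=2+P-P^{p+1}$, which is a multiple of $B$. Let $f=[A;-\frac AB,A,-\frac AB,\dots]$. Then for all $n\geq 1$ and $N\geq(p+1)\deg P$,
$$
E_N(P^nf)\leq 1-\frac{2}{p(2p+1)}\;.
$$
In particular, $(f,P)$ has neither full maximal nor full generic escape of mass. Furthermore, there exists $c>0$ such that $\ell_{P^nf}\geq c\,n$ for every $n$.
\end{theo}

Hence, along the corresponding rational Hecke ray, every weak-star accumulation point of the probability measures studied in \cite{KemPauSha17} has mass at least $\frac{2}{p(2p+1)}$. The linear growth of the period is the fastest possible, by \cite{KemPauSha17}. The next result describes what happens for an arbitrary pair $(f,P)$.

\begin{theo}\label{theo:law}
Let $f\in QI$ and let $P\in R$ be nonconstant. There exist $N_0>0$ and a function $e=e_{f,P}:\;]0,+\infty[\;\ra\;]0,1]$, with $e(px)=e(x)$ for all $x$, such that the following holds for every $N\geq N_0$.
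\begin{enumerate}
\item[(1)] For every $x>0$, we have $\lim_{k\ra+\infty}E_N(P^{\lfloor p^kx\rfloor}f)=e(x)$.
\item[(2)] We have $\liminf_nE_N(P^nf)=\min e$ and $\limsup_nE_N(P^nf)=\sup e$.
\item[(3)] Exactly one of the following two alternatives holds.
\begin{enumerate}
\item[(a)] There exists $\kappa>0$ such that $\frac1M\sum_{n=1}^M\big(1-E_N(P^nf)\big)=O(M^{-\kappa})$.
\item[(b)] There exist $c>0$ and a nonempty open interval $I\subset\;]0,+\infty[$ such that $E_N(P^nf)\leq 1-c$ for every integer $n$ in $\bigcup_{k\in\NN}p^kI$.
\end{enumerate}
\end{enumerate}
The function $e$, and which alternative holds, depend only on $P$ and on the field $K(f)$.
\end{theo}

Thus full generic escape of mass is equivalent to (a), and always comes with a power saving. Since only the field matters, Theorem \ref{theo:counter} has a familiar special case: both conjectures fail for the paperfolding series over $\FF_2$ and $P=Y$ (Remark \ref{rem:paperfolding}).

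\medskip
The proofs rest on one construction, given in Section \ref{sec:model}. Let $h_g(t)$ be the height at time $t$ of the geodesic associated with $g\in QI$. We attach to $K(f)$ and $P$ a Lipschitz function $\delta\geq 0$ on $[0,+\infty[\;\times\,\RR$ such that
$$
\delta(px,py)=p\,\delta(x,y)\qquad\text{and}\qquad h_{P^nf}(t)=\delta(n,t)+O(1)\;.
$$
The number $e(x)$ is the density of the set of $y$ with $\delta(x,y)>0$. In Section \ref{sec:behavior}, we show that $\delta$ vanishes on a whole rectangle as soon as $K(f)$ contains an integral element of norm $1+P$ which is close enough to $1$ at the places above $P$. In Theorem \ref{theo:counter}, this rectangle has a side equal to $[1,p]$, so that its dilates by the powers of $p$ reach every $n\geq 1$.

Several ingredients come from earlier work. The use of the Frobenius map to bound the periods is the key idea of \cite{KemPauSha17}, and the description of $h_g$ is that of \cite{Paulin02}. Self-similarity was found for the Thue-Morse and $p$-Cantor series in \cite{NesShaSof25,RobSof25}, through substitution rules for their number walls. The function $\delta$ is an analogue, on a double cover of the line, of the syzygy gap functions of Han \cite{Han91} and Teixeira \cite{Teixeira12}. We define it using twisted heights, as in \cite{RoyThu96}.

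\medskip
Our last result shows that both alternatives of Theorem \ref{theo:law} occur among the simplest quadratic irrationals.

\begin{theo}\label{theo:genus0}
Let $P\in R$ be nonconstant, $a\in\FF_q$ and $b\in\FF_q^\times$. Let $f\in QI$ be such that $K(f)$ contains a root of $X^2-(P+a)X+b$.
\begin{enumerate}
\item[(1)] We have $e_{f,P}(1)=\frac2\omega$, where $\omega$ is the least positive integer such that $X^\omega$ is congruent to a constant modulo $X^2-aX+b$.
\item[(2)] Assume that $a,b\in\FF_p$. Then full generic escape of mass fails for $(f,P)$ if and only if $a\neq 0$ and $X^2-aX+b$ has two distinct roots in $\FF_p$.
\end{enumerate}
\end{theo}

The hypothesis is satisfied for some $(a,b)$ whenever $K(f)$ has genus $0$ and $\deg P=1$: use a suitably scaled generator of $K(f)$ whose zero and pole are the two places at infinity. For instance, full generic escape of mass fails for $f=[Y;Y,Y,\dots]$ and $P=Y-1$ over $\FF_{11}$. The Thue-Morse series ($p=2$, $a=b=1$) and the $p$-Cantor series ($a=0$, $b=-\frac14$) fall on the other side of the criterion, which gives a new proof of their generic escape of mass. Taking for $X^2-aX+b$ the minimal polynomial of a generator of $\FF_{q^2}^\times$ gives a lower limit at most $\frac{2}{q+1}$, to be compared with the value $\frac2p$ of \cite{SofRob25}.

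Theorem \ref{theo:genus0} also applies under the hypothesis of \cite[Theo.~1 (2)]{PauSha20}. If $\ga\in\GL_2(R)$ fixes $f$ and has irreducible discriminant $P$, then the ratio of its eigenvalues is a root of $X^2-(\frac{P}{\det\ga}+2)X+1$, and $\omega=p$. Hence $(f,P)$ has full generic escape of mass, but $\liminf_nE_N(P^nf)\leq\frac2p$ for large $N$.

We do not claim that the constant in Theorem \ref{theo:counter} is optimal. We have not been able to decide whether, for fixed $q$ and $P$, the number $\sup e_{f,P}$, or even $\min e_{f,P}$, can be arbitrarily small.

\section{A self-similar model for the degrees of the coefficients}
\label{sec:model}

In this section, we construct the function $\delta$ and compare it with the continued fraction expansions. We fix $f\in QI$ and a polynomial $P\in R$ of degree $d\geq 1$. Logarithms are in base $q$. We refer to \cite{Rosen02} for the facts on function fields that we use.

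Let $L=K(f)$ and let $\OO_L$ be the integral closure of $R$ in $L$. The extension $L/K$ is separable, since $\wh K/K$ is. Let $\sigma$ be its nontrivial automorphism. The place at infinity of $K$ splits into two places of $L$, denoted by $+$ and $-$, with absolute values $|\xi|_+=q^{\deg\xi}$ and $|\xi|_-=q^{\deg\xi^\sigma}$. The other places $v$ of $L$ are called {\it finite}. We normalize their absolute values in the usual way, so that the product formula holds and $|\xi^\sigma|_v=|\xi|_{\sigma v}$. In particular,
$$
\sum_{v\;\rm finite}\log|P|_v=-2d\;.
$$
Let $\Omega=\bigcup_{k}L^{1/p^k}$ be the perfect closure of $L$. The automorphism $\sigma$ and the absolute values extend uniquely to $\Omega$, where the product formula still holds. For $u=(u_1,u_2)\in\Omega^2$, let $|u|_v=\max\{|u_1|_v,|u_2|_v\}$.

An {\it adelic norm} is a family $\N=(\|\cdot\|_v)_v$ of norms on $\Omega^2$, equal to $|\cdot|_v$ for all but finitely many $v$, of the form
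$$
\|u\|_v=\max\{\alpha_1|l_1(u)|_v,\;\alpha_2|l_2(u)|_v\}\;,
$$
where the numbers $\alpha_1,\alpha_2>0$ and the independent linear forms $l_1,l_2$ depend on $v$. Let $D_v=\alpha_1\alpha_2|\det(l_1,l_2)|_v$. The ultrametric inequality gives
\begin{equation}\label{eq:hadamard}
\|u\|_v\,\|u'\|_v\geq D_v\,|\det(u,u')|_v\;,
\end{equation}
with equality for the basis dual to $(l_1,l_2)$. Hence $D_v$ depends only on $\|\cdot\|_v$. For $u\neq 0$, we define
$$
s_\N(u)=\sum_v\Big(\frac12\log D_v-\log\|u\|_v\Big)\;,\qquad
\Delta(\N)=\sup_{u\neq 0}s_\N(u)\;.
$$
By the product formula, $s_\N(u)$ depends only on the line $\Omega u$, and $\Delta(\N)$ is unchanged if all the norms are composed with the same element of $\GL_2(\Omega)$. It is also unchanged if finitely many of the norms are multiplied by constants.

\begin{lemm}\label{lem:norms}
Let $\N=(\|\cdot\|_v)_v$ and $\N'=(\|\cdot\|'_v)_v$ be adelic norms.
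\begin{enumerate}
\item[(1)] If $s_\N(u)\geq 0$, then $\Delta(\N)=s_\N(u)$.
\item[(2)] If $u,u'$ are independent and $s_\N(u)=s_\N(u')=0$, then for every place $v$ and all $\lambda,\lambda'\in\Omega$, we have $\|\lambda u+\lambda'u'\|_v=\max\{\|\lambda u\|_v,\|\lambda'u'\|_v\}$.
\item[(3)] If $c_v^{-1}\|\cdot\|_v\leq\|\cdot\|'_v\leq c_v\|\cdot\|_v$ for every $v$, then $|s_\N-s_{\N'}|\leq 2\sum_v\log c_v$.
\end{enumerate}
\end{lemm}

\dem By \eqref{eq:hadamard} and the product formula, $s_\N(u)+s_\N(u')\leq 0$ for independent $u,u'$. This gives (1). In (2), Inequality \eqref{eq:hadamard} must be an equality at every place. Applying \eqref{eq:hadamard} to the pair $(\lambda u+\lambda'u',u')$ then gives $\|\lambda u+\lambda'u'\|_v\geq\|\lambda u\|_v$, and (2) follows by symmetry. Since $D_v$ is the best constant in \eqref{eq:hadamard}, it changes by a factor at most $c_v^2$ in (3), which proves (3). \cqfd

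\medskip
For $x\geq 0$ and $y\in\RR$, let $\N_{x,y}$ be the adelic norm given by
\begin{align*}
\|u\|_{v,x}&=\max\{|u_2|_v,\;|P|_v^{-x}\,|u_1-u_2|_v\}\quad\text{for $v$ finite},\\
\|u\|_{\pm,y}&=\max\{q^{\pm y/2}|u_1|_\pm,\;q^{\mp y/2}|u_2|_\pm\}\;.
\end{align*}
We write $s_{x,y}=s_{\N_{x,y}}$, so that
\begin{equation}\label{eq:sxy}
s_{x,y}(u)=d\,x-\sum_{v\;\rm finite}\log\|u\|_{v,x}-\log\|u\|_{+,y}-\log\|u\|_{-,y}\;,
\end{equation}
and we define
$$
\delta(x,y)=\Delta(\N_{x,y})\;.
$$
This function depends only on $L$ and $P$. Since $|P|_v\leq 1$ for $v$ finite, $\|u\|_{v,x}$ is symmetric in $u_1,u_2$. The maps $F:u\mapsto(u_1^p,u_2^p)$ and $u\mapsto\ov u=(u_2^\sigma,u_1^\sigma)$ are bijections of $\Omega^2$, and they satisfy
\begin{equation}\label{eq:symmetries}
\begin{aligned}
\|Fu\|_{v,px}&=\|u\|_{v,x}^p\;,&\qquad\|Fu\|_{\pm,py}&=\|u\|_{\pm,y}^p\;,\\
\|\ov u\|_{v,x}&=\|u\|_{\sigma v,x}\;,&\|\ov u\|_{\pm,y}&=\|u\|_{\mp,y}\;.
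\end{aligned}
\end{equation}

Now let $g=[a_0;a_1,\dots]\in L-K$, with convergents $U_i/V_i$ in lowest terms. We define
$$
t_i=2\deg V_i+\deg(g-g^\sigma)\qquad\text{and}\qquad h_g(t)=\min_{i\in\NN}|t-t_i|\;.
$$
Since $t_{i+1}-t_i=2\deg a_{i+1}$, the graph of $h_g$ over $[t_i,t_{i+1}]$ is a triangle of height $\deg a_{i+1}$. We call {\it density} of a subset of $\RR$ the limit, as $T\ra+\infty$, of its relative Lebesgue measure in $[0,T]$. Then
\begin{equation}\label{eq:density}
E_N(g)\ \text{ is the density of }\ \{t\in\RR:h_g(t)>N\}\;.
\end{equation}

Finally, a {\it cell} is a square $Q=[n,n+1]\times[t,t+1]$ with $n\in\NN$ and $t\in\ZZ$. We denote by $\delta_Q$ the function $(\alpha,\beta)\mapsto\delta(n+\alpha,t+\beta)$ on $[0,1]^2$.

\begin{theo}\label{theo:model}
\begin{enumerate}
\item[(1)] For all $x,x'\geq 0$ and $y,y'\in\RR$, we have
\begin{gather*}
\delta(px,py)=p\,\delta(x,y)\;,\qquad\delta(x,-y)=\delta(x,y)\;,\qquad d\,x-|y|\leq\delta(x,y)\leq d\,x\;,\\
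|\delta(x,y)-\delta(x',y')|\leq d\,|x-x'|+|y-y'|\;.
\end{gather*}
\item[(2)] There exists $\varepsilon\in\OO_L^\times$ with $\varepsilon\equiv 1\bmod P$ and $\rho=\deg\varepsilon>0$. For any such $\varepsilon$, if $k\in\NN$ and $x\leq p^k$, then $\delta(x,\cdot)$ is $p^k\rho$-periodic.
\item[(3)] There exists $C\geq 0$ such that for every $n\in\NN$ and every $t$ large enough in terms of $n$,
$$
|h_{P^nf}(t)-\delta(n,t)|\leq C\;.
$$
If $f\in\OO_L$, then for these $t$ we also have $h_{P^nf}(t)\leq\delta(n,t)+\deg(f-f^\sigma)$. Moreover, $\delta$ is nonnegative.
\item[(4)] The cells $Q$ with $\min\delta_Q\leq 1$ give only finitely many functions $\delta_Q$.
\end{enumerate}
\end{theo}

\dem (1) By \eqref{eq:symmetries}, we have $s_{px,py}(Fu)=p\,s_{x,y}(u)$, and $F$ is bijective. This gives the first equality. Exchanging $u_1$ and $u_2$ gives the second one. In the sum defining $s_{x,y}(u)$, the term of a finite place $v$ is piecewise affine in $x$ with slopes $\pm\frac12\log|P|_v$. The terms of the two other places are piecewise affine in $y$ with slopes $\pm\frac12$. Hence every $s_{x,y}(u)$ satisfies the Lipschitz estimate, and so does $\delta$. Since $s_{0,y}(1,0)=0$, Lemma \ref{lem:norms} (1) gives $\delta(0,y)=0$, whence $\delta(x,y)\leq d\,x$. Finally, $s_{x,y}(1,1)=d\,x-|y|$.

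\medskip\noindent
(2) The group $\OO_L^\times$ has rank $1$ by the unit theorem, and $\OO_L/P\OO_L$ is finite. Hence $\varepsilon$ exists. Let $\ga u=(\varepsilon u_1,u_2)$. Since $\varepsilon u_1-u_2=\varepsilon(u_1-u_2)+(\varepsilon-1)u_2$, we have $\|\ga u\|_{v,x}=\|u\|_{v,x}$ for $v$ finite and $x\leq 1$. Since $|\varepsilon|_\pm=q^{\pm\rho}$, we have $\|\ga u\|_{\pm,y}=q^{\pm\rho/2}\|u\|_{\pm,y+\rho}$. Therefore $s_{x,y}(\ga u)=s_{x,y+\rho}(u)$ for $x\leq 1$. This is the case $k=0$, and the general case follows by homogeneity.

\medskip\noindent
(3) Let $g=P^nf$. Let $\N^g_t$ be the adelic norm given by $\|\cdot\|_{\pm,t}$ at the places $\pm$, and by
$$
\|\lambda(1,1)+\mu(g,g^\sigma)\|^g_v=\max\{|\lambda|_v,|\mu|_v\}
$$
at the finite places. Here $D_v=|g-g^\sigma|_v^{-1}$ for $v$ finite, so that $\frac12\sum_v\log D_v=\deg(g-g^\sigma)$.

Let $\xi_i=U_i-V_i\,g$ and $u^{(i)}=(\xi_i,\xi_i^\sigma)$. It is classical that $\deg\xi_i=-\deg V_{i+1}$. Hence $\xi_i^\sigma=\xi_i+V_i(g-g^\sigma)$ has degree $\deg V_i+\deg(g-g^\sigma)$ for $i$ large. As $U_i$ and $V_i$ are coprime, $\|u^{(i)}\|_v^g=1$ for $v$ finite. Moreover,
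$$
\log\|u^{(i)}\|_{+,t}=\log\|u^{(i)}\|_{-,t}=\max\Big\{\deg\xi_i+\frac t2,\;\deg\xi_i^\sigma-\frac t2\Big\}\;.
$$
Therefore, for $i$ large,
\begin{equation}\label{eq:tent}
s_{\N^g_t}(u^{(i)})=\min\{t_{i+1}-t,\;t-t_i\}\;.
\end{equation}
For $t\in[t_i,t_{i+1}]$, this number is $h_g(t)\geq 0$. By Lemma \ref{lem:norms} (1), we thus have $\Delta(\N_t^g)=h_g(t)$ for $t$ large.

Let us compare $\N^g_t$ with $\N_{n,t}$. If $u=\lambda(1,1)+\mu(g,g^\sigma)$ and $v$ is finite, then $\|u\|_{v,n}$ is the norm $|\cdot|_v$ of the vector
$$
\begin{pmatrix}u_2\\P^{-n}(u_1-u_2)\end{pmatrix}
=\begin{pmatrix}1&P^nf^\sigma\\0&f-f^\sigma\end{pmatrix}
\begin{pmatrix}\lambda\\\mu\end{pmatrix}\;.
$$
The entries of this matrix and of its inverse have absolute value at most
$$
c_v=\max\{1,|f^\sigma|_v\}\;\max\{|f-f^\sigma|_v,\,|f-f^\sigma|_v^{-1}\}\;.
$$
This number does not depend on $n$, and equals $1$ for all but finitely many $v$. The first claim follows from Lemma \ref{lem:norms} (3). If $f\in\OO_L$, then the matrix has integral entries, so that $\|u\|_{v,n}\leq\|u\|_v^g$. Hence $s_{n,t}\geq s_{\N_t^g}-\deg(f-f^\sigma)$, which gives the second claim.

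By the first claim and periodicity, $\delta(n,t)\geq-C$ for all $n\in\NN$ and $t\in\RR$. Thus $\delta$ is bounded from below, since it is Lipschitz. By homogeneity, it is nonnegative.

\medskip\noindent
(4) Let $Q=[n,n+1]\times[t,t+1]$ with $\min\delta_Q\leq 1$, so that $\delta(n,t)\leq d+2$. Let $g=P^nf$. By (2), we may take $t$ as large as we wish. By (3), there is then a large $i$ with $|t-t_i|\leq C+d+2$. Let $\ga\in\GL_2(L)$ be the matrix with columns $u^{(i-1)}$ and $u^{(i)}$. By \eqref{eq:tent}, the function $s_{\N^g_{t_i}}$ vanishes on both columns. They hence have the same norm at every place, for $\N^g_{t_i}$. By Lemma \ref{lem:norms} (2), the $v$-th norm of $\N^g_{t_i}$ composed with $\ga$ is proportional to $|\cdot|_v$. By the comparison made in (3), the $v$-th norm of $\N_{n,t}$ composed with $\ga$ is therefore within a factor $c'_v$ of a multiple of $|\cdot|_v$. Here $c'_v$ does not depend on $Q$, and equals $1$ for all but finitely many $v$.

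For $\alpha,\beta\in[0,1]$, the $v$-th norm of $\N_{n+\alpha,t+\beta}$ is proportional to $u\mapsto\nu_{v,\alpha,\beta}(M_vu)$, where
\begin{align*}
\nu_{v,\alpha,\beta}(m)&=\max\{|m_1|_v,|P|_v^{-\alpha}|m_2|_v\}\;,&M_vu&=(u_2,P^{-n}(u_1-u_2))\quad\text{for $v$ finite},\\
\nu_{\pm,\alpha,\beta}(m)&=\max\{|m_1|_\pm,q^\beta|m_2|_\pm\}\;,&M_+u&=(u_2,Y^tu_1)\;,\quad M_-u=(u_1,Y^tu_2)\;.
\end{align*}
Let $L_v$ be the completion of $L$ at $v$, with valuation ring $\OO_v$. Taking $\alpha=\beta=0$, we see that the class of $M_v\ga$ lies in a compact subset of $\PGL_2(L_v)$ which does not depend on $Q$. This subset may be taken to be $\PGL_2(\OO_v)$ when $c'_v=1$.

Let $H_v$ be the principal congruence subgroup of $\PGL_2(\OO_v)$ of level $P$ if $v$ is finite, and of level $Y^{-1}$ otherwise. It is open, and it is the whole of $\PGL_2(\OO_v)$ for all but finitely many $v$. An element of $\GL_2(L)$ whose class lies in $H_v$ preserves every $\nu_{v,\alpha,\beta}$ up to a scalar. Hence the family of cosets $(H_vM_v\ga)_v$ takes finitely many values, and it determines, up to scalars, the norms of $\N_{n+\alpha,t+\beta}$ composed with $\ga$. By the invariance properties of $\Delta$, it determines $\delta_Q$. \cqfd

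\section{Behavior of the escape of mass along the powers of $P$}
\label{sec:behavior}

In this section, we prove the three theorems of the introduction. We keep the notation of Section \ref{sec:model}. For $x>0$ and $\eta\geq 0$, let $e_\eta(x)$ be the density of the periodic set $\{y\in\RR:\delta(x,y)>\eta\}$, and let
$$
e=e_0\;.
$$
By Theorem \ref{theo:model} (1), we have $e_{p\eta}(px)=e_\eta(x)$ and $e(x)>0$. By monotone convergence on a period, $e_\eta(x)\ra e(x)$ as $\eta\ra 0$.

\bigskip\noindent{\bf Proof of Theorem \ref{theo:law}. }
Let $N\geq N_0=C+d$. If $n\in\NN$ and $x>0$ satisfy $|x-n|\leq 1$, then $|h_{P^nf}(t)-\delta(x,t)|\leq N$ for $t$ large, by Theorem \ref{theo:model} (1) and (3). Hence \eqref{eq:density} gives
\begin{equation}\label{eq:sandwich}
e_{2N}(x)\leq E_N(P^nf)\leq e(x)\;.
\end{equation}

\noindent
(1) Applying \eqref{eq:sandwich} to $p^kx$, we get $e_{2Np^{-k}}(x)\leq E_N(P^{\lfloor p^kx\rfloor}f)\leq e(x)$. We then let $k\ra+\infty$.

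\medskip\noindent
(2) The formula for the upper limit follows from (1) and \eqref{eq:sandwich}. By (1), the lower limit is at most $\inf e$. Let $(n_j)_j$ be a sequence along which the lower limit is reached. Write $n_j=p^{k_j}x_j$ with $x_j\in[1,p]$. We may assume that $x_j$ converges to some $x$. With $\eta_j=2Np^{-k_j}+d\,|x_j-x|$, Equation \eqref{eq:sandwich} and the Lipschitz estimate give
$$
E_N(P^{n_j}f)\geq e_{2Np^{-k_j}}(x_j)\geq e_{\eta_j}(x)\;.
$$
Since $\eta_j\ra 0$, the lower limit is at least $e(x)$. Hence it equals $e(x)$, and $e(x)=\min e$.

\medskip\noindent
(3) The two alternatives exclude each other, since the set of integers in (b) has positive upper density. We prove that
\begin{equation}\label{eq:criterion}
\text{(b) holds if $\delta$ vanishes on some nonempty open set, and (a) holds otherwise.}
\end{equation}
In the first case, $\delta$ vanishes on a rectangle. By Theorem \ref{theo:model} (2), we then have $e\leq 1-c$ on an open interval $I$, for some $c>0$. Hence (b) follows from \eqref{eq:sandwich}.

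In the second case, no function $\delta_Q$ vanishes identically. By Theorem \ref{theo:model} (4) and continuity, there exist a power $r>1$ of $p$ and $\eta_0\in\;]0,1]$ with the following property: when any cell is cut into $r^2$ equal squares, $\delta\geq\eta_0$ on one of them. By homogeneity, for every $j\in\NN$, each square of the grid $r^{-j}\ZZ^2$ in the half-plane contains a square of the grid $r^{-j-1}\ZZ^2$ on which $\delta\geq\eta_0r^{-j}$. By induction on $j$, the subset of $[0,1]\times[0,\rho]$ where $\delta<\eta_0r^{-j}$ has area at most $\rho\,(1-r^{-2})^{j+1}$. Hence there exists $\kappa>0$ such that $\int_0^1(1-e_\eta(x))\,dx=O(\eta^\kappa)$ for $\eta>0$. By \eqref{eq:sandwich},
$$
\sum_{n=1}^{p^k}\big(1-E_N(P^nf)\big)\leq\int_0^{p^k}\big(1-e_{2N}(x)\big)\,dx
=p^k\int_0^1\big(1-e_{2Np^{-k}}(x)\big)\,dx=O(p^{k(1-\kappa)})\;.
$$
This gives (a). The last claim of the theorem holds since $\delta$ depends only on $L$ and $P$. \cqfd

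\bigskip
Our counterexamples all come from the following lemma.

\begin{lemm}\label{lem:rectangle}
Let $m\geq 2$ be an integer, $\lambda\in\FF_q^\times$ and $w\in\OO_L$ be such that
$$
w\,w^\sigma=1+\lambda P\qquad\text{and}\qquad(w-1)(w^\sigma-1)\equiv 0\bmod P^{m+1}\;.
$$
Then $w\equiv 1\bmod P$, and $\delta$ vanishes on the rectangle $[1,m]\times[-\deg w,\,\deg w^\sigma]$, whose second side has length $d$.
\end{lemm}

\dem We have
$$
(w-1)+(w^\sigma-1)=ww^\sigma-1-(w-1)(w^\sigma-1)\equiv\lambda P\bmod P^{m+1}\;.
$$
Let $v$ be a place dividing $P$. The sum of $w-1$ and $w^\sigma-1$ has absolute value $|P|_v$, and their product has absolute value at most $|P|_v^{m+1}$. Hence one of them has absolute value $|P|_v$, and the other has absolute value at most $|P|_v^m$. In particular, $w\equiv 1\bmod P$.

Let $u=(w,1)$ and $x\in[1,m]$, so that $\|u\|_{v,x}=\max\{1,|P|_v^{-x}|w-1|_v\}$. By the above,
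$$
\|u\|_{v,x}\,\|u\|_{\sigma v,x}=|P|_v^{1-x}
$$
when $v$ divides $P$. At the other finite places, both sides equal $1$. Therefore
$$
\sum_{v\;\rm finite}\log\|u\|_{v,x}=d\,(x-1)\;.
$$
For $-\deg w\leq y\leq\deg w^\sigma$, we have $\log\|u\|_{+,y}=\deg w+\frac y2$ and $\log\|u\|_{-,y}=\deg w^\sigma-\frac y2$. The sum of these two numbers is $\deg(ww^\sigma)=d$. By \eqref{eq:sxy}, we get $s_{x,y}(u)=0$. Hence $\delta(x,y)=0$ by Lemma \ref{lem:norms} (1). \cqfd

\bigskip\noindent{\bf Proof of Theorem \ref{theo:counter}. }
We have $A=B+(1-P^{p+1})$, and $(-1)^{p+1}=1$ in $\FF_p$. Hence $B$ divides $A$. The relation $f=A+1/(-\frac AB+\frac1f)$ gives
$$
f^2-Af+B=0\;.
$$
Thus $f\in\OO_L$, $\deg f=(p+1)d$ and $\deg f^\sigma=-pd$. Moreover,
$$
ff^\sigma=1+P\qquad\text{and}\qquad(f-1)(f^\sigma-1)=1-A+B=P^{p+1}\;.
$$
We apply Lemma \ref{lem:rectangle} with $w=f$ and $m=p$. Since $\delta$ is even in $y$, we obtain
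$$
\delta(x,y)=0\quad\text{whenever}\quad 1\leq x\leq p\quad\text{and}\quad pd\leq|y|\leq(p+1)d\;.
$$

The element $\varepsilon=f/f^\sigma=\frac AB\,f-1$ belongs to $\OO_L$ and has norm $1$, so it is a unit. It has degree $(2p+1)d$, and it is congruent to $1$ modulo $P$ since $f$ and $f^\sigma$ are. By Theorem \ref{theo:model} (2), the function $\delta(x,\cdot)$ is $p(2p+1)d$-periodic for $x\in[1,p]$. It vanishes on two intervals of length $d$, which are disjoint modulo this period since $2(p+1)<p(2p+1)$. Hence
$$
e(x)\leq 1-\frac{2}{p(2p+1)}
$$
for $x\in[1,p]$, and then for every $x>0$, since $e(px)=e(x)$.

Let $n\geq 1$ and $N\geq(p+1)d=\deg(f-f^\sigma)$. By Theorem \ref{theo:model} (3), for $t$ large, $h_{P^nf}(t)>N$ implies $\delta(n,t)>0$. By \eqref{eq:density}, we get $E_N(P^nf)\leq e(n)$, which is the required bound.

Finally, let $g=P^nf$. The periodic function $\delta(n,\cdot)$ takes the value $dn$ at $0$. Hence $\max_id_{g,i}\geq dn-C$ by Theorem \ref{theo:model} (3), and
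$$
N\,\ell_g\geq\sum_{i=1}^{\ell_g}\min\{d_{g,i},N\}=\big(1-E_N(g)\big)\sum_{i=1}^{\ell_g}d_{g,i}\geq\frac{2\,(dn-C)}{p(2p+1)}\;.
$$
Since $\ell_g\geq 1$, this proves the last claim. \cqfd

\begin{rema}\label{rem:paperfolding}{\rm
Let $q=2$ and $P=Y$. The paperfolding series $\Pi=\sum_{j,k\in\NN}Y^{-2^k(4j+1)}$ satisfies $\Pi^2+\Pi=Y^3(1+Y)^{-4}$. Hence $\Pi+Y^{-1}+(1+Y)^{-2}$ is a root of $X^2+X=Y^{-2}(1+Y)^{-3}$. So is $f/A$, with the notation of Theorem \ref{theo:counter}. Therefore $K(\Pi)=K(f)$, and Theorem \ref{theo:law} gives $\limsup_nE_N(Y^n\Pi)\leq\frac45$ for large $N$.}
\end{rema}

\noindent{\bf Proof of Theorem \ref{theo:genus0}. }
Let $z\in\wh K$ be the root of degree $1$ of $X^2-(Y+a)X+b$. By Theorem \ref{theo:law}, we may assume that $f$ is obtained from $z$ by substituting $P$ for $Y$. This substitution commutes with continued fraction expansions and multiplies degrees by $d$ (it is also used in \cite[\S 2]{SofRob25}). Hence $E_{dN}(P^nf)=E_N(Y^nz)$, and we may assume that $P=Y$ and $f=z$. In Assertion (2), we may also assume that $q=p$, since extending the constant field does not change the expansions. We now have
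$$
\OO_L=\FF_q[z,z^{-1}]\;,\qquad Y=\frac{z^2-az+b}{z}\;,\qquad z^\sigma=\frac bz\;,\qquad|z|_\pm=q^{\pm 1}\;.
$$

For $n\geq 1$ and $t\in\ZZ$, let $W_{n,t}$ be the $\FF_q$-vector space of pairs $u=(u_1,u_2)$ such that $u_1$ is in the span of $1,z,\dots,z^n$, $u_2$ is in the span of $z^{t+1},\dots,z^{t+n}$, and $u_1\equiv u_2\bmod Y^n$. It is nonzero, since $\OO_L/Y^n\OO_L$ has dimension $2n$. For every nonzero $u\in W_{n,t}$, every $y\in[t,t+1]$ and every finite $v$, we have
\begin{equation}\label{eq:pade}
\|u\|_{v,n}\leq 1\;,\qquad\log\|u\|_{+,y}\leq n+\frac y2\;,\qquad\log\|u\|_{-,y}\leq-\frac y2\;.
\end{equation}
Hence $s_{n,y}(u)\geq 0$, so that $\delta(n,y)=s_{n,y}(u)$ by Lemma \ref{lem:norms} (1). This number vanishes if and only if all the inequalities \eqref{eq:pade} are equalities. For $t<y<t+1$, the second one is an equality if and only if $z^n$ occurs in $u_1$, and the third one if and only if $u_1$ has a nonzero constant term.

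\medskip\noindent
(1) Take $n=1$ and $u=(\alpha+\alpha'z,\,z^{t+1})$, where $z^{t+1}\equiv\alpha+\alpha'z\bmod Y$. Since $z$ is a unit, $\|u\|_{v,1}=1$ for $v$ finite. Hence $\delta(1,\cdot)$ is zero on $]t,t+1[$ if $\alpha\alpha'\neq 0$, and positive there otherwise. Now $\alpha=0$ if and only if $\omega$ divides $t$, and $\alpha'=0$ if and only if $\omega$ divides $t+1$. Since $\omega\geq 2$, we get $e(1)=\frac2\omega$.

\medskip\noindent
(2) Assume first that $a\neq 0$ and that $X^2-aX+b$ has two distinct roots $c_1,c_2\in\FF_p$. Choose $j\in\NN$ with $j\equiv 1\bmod(p-1)$ and $j\equiv c_1/c_2\bmod p$, and let
$$
w=b^{-1}z^j(a-z)\;.
$$
Then $ww^\sigma=b^{j-2}\big(a^2-a(Y+a)+b\big)=1-\frac ab\,Y$. As a polynomial in $z$, the element $w$ takes the value $c_1c_2/b=1$ at $c_1$ and at $c_2$. Its logarithmic derivative at $c_1$ is $\frac{j}{c_1}-\frac{1}{c_2}=0$. Hence $(z-c_1)^2(z-c_2)$ divides $w-1$, and $Y^3$ divides $(w-1)(w^\sigma-1)$. By Lemma \ref{lem:rectangle} and \eqref{eq:criterion}, full generic escape of mass fails.

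Conversely, assume that $a=0$ or that $X^2-aX+b$ does not have two distinct roots in $\FF_p$. By \eqref{eq:criterion} and homogeneity, it is enough to obtain a contradiction if $\delta$ vanishes on a cell $Q=[n,n+1]\times[t,t+1]$ with $n\geq 1$. In that case, the inequalities \eqref{eq:pade} are equalities for every nonzero $u\in W_{n,t}$. In particular $z^n$ always occurs in $u_1$, so that $W_{n,t}$ is a line. Let $u$ be a generator, and let $\theta=Y^{-n}(u_1-u_2)\in\OO_L$.

\medskip\noindent
{\bf Step 1 : } We show that $\theta$ is invertible modulo $Y$.

If $\theta$ vanished at every place above $Y$, we would have $\|u\|_{v,n+1/2}\leq 1$ for every finite $v$. This would give $s_{n+1/2,t}(u)\geq\frac12$, which is impossible. We are done if there is only one place above $Y$. If there are two, then $a=0$. The automorphism $z\mapsto-z$ then sends $Y$ to $-Y$, exchanges these two places and preserves the line $W_{n,t}$. It hence multiplies $\theta$ by a constant, so that $\theta$ vanishes at neither place.

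\medskip\noindent
{\bf Step 2 : } Let $r=p^3$ and $u'=F^3u=(u_1^r,u_2^r)$. For $j\in\ZZ$ and $\xi\in\OO_L-\{0\}$, let
$$
\wt u=z^j\xi\,u'+\xi^\sigma\,\ov{u'}\;,\qquad\text{so that}\qquad
\wt u_1-\wt u_2=Y^{rn}\big(z^j\xi\theta^r-(\xi\theta^r)^\sigma\big)\;.
$$
We show that there exist $\xi$ with $\deg(\xi\xi^\sigma)\leq 1$ and a congruence class modulo $p(p^2-1)$ such that, for every $j$ in this class and every finite $v$,
\begin{equation}\label{eq:finitepart}
\|\wt u\|_{v,x}\leq 1\;,\qquad\text{where}\quad x=rn+\deg(\xi\xi^\sigma)+\tfrac12\;.
\end{equation}

Assume that $Y$ ramifies in $L$. The place above $Y$ has residue field $\FF_p$, on which $\sigma$ acts trivially. We take $\xi=1$ and the class of $0$. Then $z^j\theta^r-(\theta^r)^\sigma$ vanishes at this place, which gives \eqref{eq:finitepart}.

Otherwise, $\OO_L/Y\OO_L$ is isomorphic to $\FF_{p^2}$ or to $\FF_p\times\FF_p$, and its elements of trace zero form a line over $\FF_p$. By Step 1, there exists $\xi\in\FF_p+\FF_pz$ such that $\xi\theta^r=1+Y\mu$ with $\mu\in\OO_L$. Note that $\deg(\xi\xi^\sigma)\leq 1$. Write $z^{p^2-1}=1+Y\nu$. Modulo $Y$, the element $\nu$ is nonzero since $z^{p^2-1}-1$ has simple zeros, and it has trace zero since $z^{p^2-1}$ has norm $1$. Hence $\mu^\sigma-\mu\equiv i\,\nu\bmod Y$ for some $i\in\ZZ$. For every $j\equiv i(p^2-1)\bmod p(p^2-1)$, we then have
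$$
z^j\xi\theta^r\equiv 1+Y(\mu+i\,\nu)\equiv(\xi\theta^r)^\sigma\bmod Y^2\;.
$$
This gives \eqref{eq:finitepart}, since $x\leq rn+2$.

\medskip\noindent
{\bf Step 3 : } We conclude by choosing $j$.

By \eqref{eq:symmetries} and the equalities in \eqref{eq:pade}, for every $y\in[t,t+1]$,
$$
\log\|u'\|_{+,ry}=\log\|\ov{u'}\|_{-,ry}=rn+\frac{ry}{2}\;,\qquad
\log\|u'\|_{-,ry}=\log\|\ov{u'}\|_{+,ry}=-\frac{ry}{2}\;.
$$
The ratio of the norms of $u'$ and $\ov{u'}$ at the place $+$ is not constant in $y$. Hence these vectors are independent, and $\wt u\neq 0$. Let $m=\deg\xi$ and $m'=\deg\xi^\sigma$. As $y$ runs over $[t,t+1]$, the number $m'-m-r(n+y)$ runs over an interval of length $r>p(p^2-1)$. We may thus choose $y$ so that this number is an integer $j$ in the class given by Step 2. Then
\begin{align*}
\log\|\wt u\|_{+,ry}&\leq\max\Big\{j+m+rn+\frac{ry}2,\;m'-\frac{ry}2\Big\}=m'-\frac{ry}2\;,\\
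\log\|\wt u\|_{-,ry}&\leq\max\Big\{-j+m'-\frac{ry}2,\;m+rn+\frac{ry}2\Big\}=m+rn+\frac{ry}2\;.
\end{align*}
By \eqref{eq:sxy} and \eqref{eq:finitepart}, we get $s_{x,ry}(\wt u)\geq x-m-m'-rn=\frac12$. Therefore $\delta(\frac xr,y)>0$. Since $(\frac xr,y)\in Q$, this is the required contradiction. \cqfd

\end{document}
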